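# An elementary proof of the Gan–Guth–Maldague exceptional set estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan, Guth and Maldague proved a Falconer-type exceptional set estimate for projections of $\mathbb R^3$ onto the lines spanned by a non-degenerate curve. Their proof rests on the Guth–Wang–Zhang wave envelope estimate for the cone. We give a short, self-contained proof of the full theorem that uses no decoupling or square function estimate. It consists of one pigeonholing, one $L^2$ estimate, and a lemma about Lipschitz functions.

## 1. Introduction

Let $\gamma:[0,1]\to S^2$ be a $C^2$ curve with $\det(\gamma,\gamma',\gamma'')\ne0$ everywhere. Let $\rho_\theta$ be the orthogonal projection onto the line spanned by $\gamma(\theta)$. We write $\dim$ for Hausdorff dimension.

**Theorem** (Gan–Guth–Maldague [GGM]). *Let $A\subset\mathbb R^3$ be a Borel set, let $0\le s\le1$, and let $E_s=\{\theta\in[0,1]:\dim\rho_\theta(A)<s\}$. Then*
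$$\dim E_s\le\max\Big\{0,\;1+\frac{s-\dim A}{2}\Big\}.$$

In particular, $\dim\rho_\theta(A)=\min\{1,\dim A\}$ for almost every $\theta$, as conjectured by Fässler and Orponen [FO].

### Previous results

Käenmäki, Orponen and Venieri [KOV] proved the almost-everywhere statement when $\gamma$ is a circle. Pramanik, Yang and Zahl [PYZ] proved $\dim E_s\le s$ for $s<\min\{1,\dim A\}$, using lens cutting and a Wolff-type maximal estimate. Their bound does not imply the Theorem when $s+\dim A>2$.

The proof in [GGM] goes through a fractal small cap decoupling inequality. That inequality is deduced from the wave envelope estimate of Guth, Wang and Zhang [GWZ], in its version for general cones [MG].

Related projection theorems [H, GGW, JO] rely on decoupling. Recently Xie [X] proved the Furstenberg-set analogue of the Theorem for smooth cinematic families, using a refinement of Bourgain–Demeter decoupling [BD]. To my knowledge, every previous route to the Theorem passes through a decoupling or square function theorem for the cone.

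### What is new

The statement is that of [GGM]; the proof is new. It uses no decoupling, square function, Kakeya or tangency estimate, and no wave packets, Lorentz rescaling or induction on scales. Beyond basic real and Fourier analysis, it needs only two textbook facts (see [M]).

* **Frostman's lemma.** If $F\subset\mathbb R^d$ is Borel and $0<a<\dim F$, then some probability measure $\sigma$ with compact support in $F$ satisfies $\sigma(B(x,r))\le Cr^a$ for all $x$ and $r$.
* **Mass distribution principle.** Let $\sigma$ be a probability measure. Suppose that for $\sigma$-a.e. $y$ we have $\sigma(B(y,2^{-n}))\le2^{-ns}$ for all large $n$. Then $\dim\operatorname{supp}\sigma\ge s$.

Here is the plan. We put a Frostman measure on $A$ and write $R^{D(u,v,w)}$ for its typical density on $R^{-u}\times R^{-v}\times R^{-w}$ boxes adapted to $\gamma,\gamma',\gamma''$. The function $D$ is Lipschitz and supermodular (§2).

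An $L^2$ argument gives two rules (§3). Where $2v\le u+w$, growth of $D$ in $u$ forces growth in $v$. Where $2v\ge u+w$, growth in $v$ forces growth in $w$.

The main new observation (§4) is that supermodularity lets us chain these two rules across the plane $2v=u+w$ without loss. This replaces decoupling.

### Sources of ideas

The $L^2$ argument is the high–low method of Guth, Solomon and Wang [GSW]. Each rule is a local form of Falconer's planar exceptional set estimate [F].

The idea of encoding a configuration by a Lipschitz submodular function of several scales, constrained by high–low inequalities, comes from Cohen, Pohoata and Zakharov [CPZ]. Submodularity is also used for projection problems in [BHZ].

The small steps in §4 were suggested by the Pramanik–Seeger iteration [PS], which is used in [BD] to pass from the parabola to the cone. A splitting at the square-root scale, with one part treated by the planar high–low method, also appears in [X].

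## 2. The density profile

### Reduction

Since $E_1=\bigcup_k E_{1-1/k}$, we may assume $s<1$. We may also assume $\dim A>0$ and $\dim E_s>0$. Fix $0<a<\dim A$ and $0<t<\dim E_s$. It suffices to prove
$$3-a\ \ge\ 1-s+2t. \tag{1}$$

Let $\mu$ be a probability measure with compact support $K\subset A$ and $\mu(B(x,r))\le Cr^a$. Define the Borel sets
$$X_n=\Big\{(x,\theta)\in K\times[0,1):\ \mu\{y:|(x-y)\cdot\gamma(\theta)|\le2^{-n}\}\ge2^{-ns}\Big\}.$$
If $\theta<1$ and $\sum_n\mu\{x:(x,\theta)\in X_n\}<\infty$, then $\dim\rho_\theta(A)\ge s$. This follows from the Borel–Cantelli lemma and the mass distribution principle applied to the projection of $\mu$.

So the Borel set of $\theta\in[0,1)$ for which this series diverges contains $E_s\setminus\{1\}$. It therefore supports a probability measure $\nu$ with $\nu(I)\le C|I|^t$ for all intervals $I$. Put $\mathbf P=\mu\times\nu$. Then $\sum_n\mathbf P(X_n)=\infty$, so
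$$\mathbf P(X_n)\ge n^{-2}$$
for infinitely many $n$. From now on $n\to\infty$ through such values, and $R=2^n$.

We write $f\lesssim g$ for $f\le Cg$, and $f\lessapprox g$ for $f\le R^{o(1)}g$. We write $f\approx g$ for $f\lessapprox g\lessapprox f$. These bounds are uniform in points, angles and frequencies. They may depend on $\gamma,\mu,\nu$ and on fixed exponents.

### Cells and densities

For an exponent vector $p\in[0,1]^3$, put $|p|=p_1+p_2+p_3$ and
$$L_{p,\theta}\,z=\Big(2^{\lfloor np_1\rfloor}z\cdot\gamma(\theta),\ \ 2^{\lfloor np_2\rfloor}z\cdot\gamma'(\theta),\ \ 2^{\lfloor np_3\rfloor}z\cdot\gamma''(\theta)\Big).$$
For given $\theta$, a *$p$-cell* is the preimage under $L_{p,\theta}$ of a cube $k+[0,1)^3$ with $k\in\mathbb Z^3$. By non-degeneracy, its volume is comparable to $R^{-|p|}$. If $p\le q$ coordinatewise, the $q$-cells refine the $p$-cells.

We use a sharp and a smoothed density of $\mu$:
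$$c_p(x,\theta)=R^{|p|}\,\mu(\text{the $p$-cell containing }x),\qquad d_p(x,\theta)=R^{|p|}\int\frac{d\mu(y)}{(1+|L_{p,\theta}(x-y)|)^{4}}.$$
Note that $c_p\lesssim d_p$, that both are at most $R^3$, and that $\int d_p\,dx\lesssim1$.

For $m\in[0,1]$, an *$m$-interval* is a half-open dyadic interval of length $2^{-\lfloor nm\rfloor}$. Let $b_m(\theta)$ be the $\nu$-measure of the $m$-interval containing $\theta$.

**Lemma 1.** *After passing to a subsequence of $n$, there are compact sets $G=G_n\subset X_n$ with $\mathbf P(G)\approx1$, and functions $D:[0,1]^3\to\mathbb R$ and $T:[0,1]\to\mathbb R$, such that for each fixed $p$ and $m$,*
$$c_p\approx d_p\approx R^{D(p)}\quad\text{and}\quad b_m\approx R^{-T(m)}\qquad\text{on }G. \tag{2}$$
*Both $D$ and $T$ are nondecreasing and $1$-Lipschitz in each variable. Moreover, $D$ is supermodular:*

**(S)** *An increment $D(p+he_i)-D(p)$, with $h\ge0$, is a nondecreasing function of each $p_j$ with $j\ne i$.*

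*Proof.* Only $O(R^{|p|})$ $p$-cells meet $K$, so $\mathbf P(c_p<R^{-1})\lesssim R^{-1}$. Likewise $\mathbf P(b_m<R^{-2})\le R^{-1}$. List the functions $c_p,d_p,b_m$ with rational $p,m$ as $f_1,f_2,\dots$. Each $f_j$ lies in $[R^{-2},R^3]$ outside a set of measure $O(R^{-1})$, uniformly in $j$.

Remove these exceptional sets from $X_n$ for $j\le\sqrt n$. Sort the remaining points by the values $\lfloor\log_2f_j\rfloor$ for $j\le\sqrt n$. There are at most $(5n+1)^{\sqrt n}=R^{o(1)}$ classes, so some class contains a compact set $G$ with $\mathbf P(G)\approx1$.

Along a diagonal subsequence, each $f_j$ satisfies $f_j\approx R^{z_j}$ on $G$ for a constant $z_j$. For rational $p$ and $m$, let $D(p)$ be the exponent of $c_p$ and let $-T(m)$ be the exponent of $b_m$.

If $f\ge0$, $\int f\,d\mathbf P\lesssim1$ and $f\approx R^z$ on $G$, then $z\le0$. We apply this principle to three inequalities. In the first two, $\theta$ is fixed and sums run over cells of positive mass.

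First, let $p\le q$. Then $d_p$ varies by a bounded factor on each $q$-cell $Q$, so
$$\int\frac{d_p}{c_q}\,d\mu\le\sum_QR^{-|q|}\sup_Qd_p\lesssim\int d_p\,dx\lesssim1.$$
Taking $q=p$ shows that $d_p\approx c_p$ on $G$. The general case then gives $D(p)\le D(q)$.

Second, let $p,q$ be arbitrary, with coordinatewise minimum $p\wedge q$ and maximum $p\vee q$. Each $(p\vee q)$-cell is the intersection of a $p$-cell $Q$ and a $q$-cell $Q'$ lying in a common $(p\wedge q)$-cell $U$. The powers of $R$ cancel, and so
$$\int\frac{c_p\,c_q}{c_{p\vee q}\,c_{p\wedge q}}\,d\mu\le\sum_U\sum_{Q,Q'\subset U}\frac{\mu(Q)\mu(Q')}{\mu(U)}=1.$$
Hence $D(p)+D(q)\le D(p\vee q)+D(p\wedge q)$, which gives (S).

Third, if $m\le m'$, then $\int b_m/b_{m'}\,d\nu\le2R^{m'-m}$. Hence $T(m')-T(m)\le m'-m$.

Finally, $R^{-|p|}c_p$ and $R^{-|p|}d_p$ are nonincreasing in $p$, and $b_m$ is nonincreasing in $m$. So $D$ is $1$-Lipschitz in each variable and $T$ is nondecreasing. Extend $D$ and $T$ by continuity. The same monotonicity extends (2) to all real $p$ and $m$, by squeezing between rationals. ∎

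The assumptions on $\mu$, $\nu$ and $X_n$ now give
$$D(u,u,u)\le(3-a)u,\qquad T(0)=0,\quad T(m)\ge tm,\qquad D(1,0,0)\ge1-s. \tag{3}$$
Indeed, a $(u,u,u)$-cell has diameter $\lesssim R^{-u}$, and hence mass $\lesssim R^{-au}$. Next, $b_0=1$ and $b_m\lesssim R^{-tm}$. Lastly, $d_{(1,0,0)}\gtrsim R^{1-s}$ on $X_n$, because $K$ is bounded.

## 3. The $L^2$ estimate

Say that $D$ *grows in direction $i$ at $p$* if $p_i>0$ and $D(p-\eta e_i)<D(p)$ for all $0<\eta\le p_i$.

**Lemma 2.** *Let $p=(u,v,w)$ with $1\ge u\ge v\ge w\ge0$, and let $h>0$.*

**(R1)** *If $D$ grows in direction $1$ at $p$ and $2(v+h)\le u+w$, then*
$$D(u,v+h,w)-D(u,v,w)\ge T(u-v)-T(u-v-h).$$

**(R2)** *If $D$ grows in direction $2$ at $p$ and $2v\ge u+w+h$, then*
$$D(u,v,w+h)-D(u,v,w)\ge T(v-w)-T(v-w-h).$$

*Proof.* We prove both rules together. Let $i\in\{1,2\}$ be the direction of growth, and put $q=p+he_{i+1}$ and $m=p_i-p_{i+1}$. We must show that
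$$D(q)-D(p)\ge T(m)-T(m-h).$$

The hypothesis on $h$ says that $q_i-q_{i+1}=m-h$ is the larger of the two gaps $q_1-q_2$ and $q_2-q_3$. Both gaps are nonnegative. By decreasing $h$ slightly and using continuity, we may assume that $m-h$ is strictly the larger. Fix $\eta>0$ smaller than the difference of the two gaps.

Define the dual box and its high-frequency part by
$$W_{p,\theta}=L_{p,\theta}^{\mathsf T}[-1,1]^3,\qquad\Omega_\theta=L_{p,\theta}^{\mathsf T}\big\{\zeta\in[-1,1]^3:|\zeta_i|\ge R^{-\eta}\big\}.$$
Then $\Omega_\theta\subset W_{p,\theta}\subset W_{q,\theta}$. Each point of $\Omega_\theta$ has the form $\xi_1\gamma(\theta)+\xi_2\gamma'(\theta)+\xi_3\gamma''(\theta)$, with $|\xi_j|\le R^{p_j}$ for all $j$ and $|\xi_i|\gtrsim R^{p_i-\eta}$.

**Step 1: geometry.** Let $\theta,\theta'$ lie in the same $(m-h)$-interval $I$. We claim that
$$d_q(x,\theta)\lesssim d_q(x,\theta'),\qquad W_{q,\theta'}\subset CW_{q,\theta}, \tag{4}$$
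and that
$$\Omega_\theta\cap\Omega_{\theta'}\ne\emptyset\quad\Longrightarrow\quad|\theta-\theta'|\lesssim R^{\eta-m}. \tag{5}$$

For (4), suppose $|L_{q,\theta}z|\le1$ and put $f=z\cdot\gamma$. Since $q_1\ge q_2\ge q_3$, non-degeneracy gives $|z|\lesssim R^{-q_3}$. So $|f''|\lesssim R^{-q_3}$ on $I$. We also have $|I|\lesssim R^{-(q_2-q_3)}$ and $|I|\lesssim R^{-(q_1-q_2)}$. Integrating twice from $\theta$ therefore gives $|f'|\lesssim R^{-q_2}$ and $|f|\lesssim R^{-q_1}$ on $I$. Thus $L_{q,\theta'}L_{q,\theta}^{-1}$ has bounded norm, and so does its transpose. This proves (4).

For (5), put $\lambda=\theta'-\theta$, so that $|\lambda|\lesssim R^{-(m-h)}\to0$. Uniformly in $\theta$,
$$\gamma(\theta')=\gamma(\theta)+\lambda\gamma'(\theta)+O(\lambda^2),\qquad\gamma'(\theta')=\gamma'(\theta)+\lambda\gamma''(\theta)+o(\lambda).$$
Take a point $\xi_1\gamma(\theta')+\xi_2\gamma'(\theta')+\xi_3\gamma''(\theta')$ of $\Omega_{\theta'}\cap\Omega_\theta$, and expand it in the frame at $\theta$.

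* If $i=1$, the coefficient of $\gamma'(\theta)$ is $(1+o(1))\xi_1\lambda+O(R^{v})$.
* If $i=2$, the coefficient of $\gamma''(\theta)$ is $(1+o(1))\xi_2\lambda+O(|\xi_1|\lambda^2)+O(R^{w})$. By the choice of $\eta$, we have $|\xi_1\lambda|\lesssim R^{u-(m-h)}=o(R^{v-\eta})=o(|\xi_2|)$. So the middle term is absorbed by the first.

In both cases this coefficient is $O(R^{p_{i+1}})$, because the point lies in $\Omega_\theta$. Hence $|\xi_i\lambda|\lesssim R^{p_{i+1}}$, which gives (5).

**Step 2: the high frequencies dominate.** Let $G_\theta=\{x:(x,\theta)\in G\}$ and $\Theta=\{\theta:G_\theta\ne\emptyset\}$. Below, $I$ ranges over the $(m-h)$-intervals that meet $\Theta$, and $I(\theta)$ is the one containing $\theta$. Let $\mu_\theta$ be the restriction of $\mu$ to $G_\theta$. Let $\mu_I$ be its restriction to the $\sigma$-compact set $\bigcup_{\theta\in I}G_\theta$. Thus $\mu_\theta\le\mu_{I(\theta)}\le\mu$.

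Fix a Schwartz function $\phi\ge0$ with $\phi\ge1$ on $[-1,1]^3$ and $\operatorname{supp}\hat\phi\subset[-1,1]^3$. Fix $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$. Define $\psi$ by $\hat\psi(\zeta)=\hat\phi(\zeta)\chi(R^\eta\zeta_i)$, and set
$$k_\theta=R^{|p|}(\phi-\psi)\circ L_{p,\theta},\qquad J=\int_\Theta\iint k_\theta(x-y)\,d\mu_{I(\theta)}(y)\,d\mu_\theta(x)\,d\nu(\theta).$$

By (2), each $p$-cell $Q$ meeting $G_\theta$ has $\mu(Q)\approx R^{D(p)-|p|}$. So there are $\lessapprox R^{|p|-D(p)}$ such cells. By Cauchy–Schwarz, the contribution of $\phi$ to $J$ is at least
$$\int R^{|p|}\sum_Q\mu_\theta(Q)^2\,d\nu\ \gtrapprox\ R^{D(p)}\int\mu(G_\theta)^2\,d\nu\ \ge\ R^{D(p)}\,\mathbf P(G)^2\ \approx\ R^{D(p)}.$$

Let $M$ multiply the $i$-th coordinate by $R^{-\eta}$. The function $\hat\psi(M\zeta)=\hat\phi(M\zeta)\chi(\zeta_i)$ has support and derivatives bounded independently of $R$. Therefore $|\psi(z)|\lesssim R^{-\eta}(1+|Mz|)^{-4}$. So the contribution of $\psi$ to $J$ is, in absolute value,
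$$\lesssim\int_Gd_{p-\eta e_i}\,d\mathbf P\lessapprox R^{D(p-\eta e_i)}.$$
The growth hypothesis says that $D(p-\eta e_i)<D(p)$. Hence
$$|J|\gtrapprox R^{D(p)}. \tag{6}$$

**Step 3: orthogonality.** We have $|\hat k_\theta|\lesssim\mathbf 1_{\Omega_\theta}$. By Fourier inversion and Cauchy–Schwarz, $|J|^2\lesssim J_1J_2$, where
$$J_1=\int_\Theta\int_{\Omega_\theta}|\hat\mu_\theta|^2\,d\xi\,d\nu(\theta),\qquad J_2=\int_\Theta\int_{\Omega_\theta}|\hat\mu_{I(\theta)}|^2\,d\xi\,d\nu(\theta).$$
For any measure $0\le\sigma\le\mu$ and any exponent vector $r$, writing $L=L_{r,\theta}$, we have
$$\begin{aligned}\int_{CW_{r,\theta}}|\hat\sigma|^2&\lesssim\int e^{-\pi|L^{-\mathsf T}\xi|^2}|\hat\sigma(\xi)|^2\,d\xi\\&=|\det L|\iint e^{-\pi|L(x-y)|^2}\,d\sigma(y)\,d\sigma(x)\ \lesssim\ \int d_r(x,\theta)\,d\sigma(x).\end{aligned} \tag{7}$$
Together with (2), this gives $J_1\lessapprox R^{D(p)}$.

To bound $J_2$, fix $I$ and a point $\theta_I\in I$. For each $\xi$, consider the set $\{\theta\in\Theta\cap I:\xi\in\Omega_\theta\}$. By (4), it is empty unless $\xi\in CW_{q,\theta_I}$. By (5), it is covered by $O(R^\eta)$ $m$-intervals that meet $\Theta$. So its $\nu$-measure is $\lessapprox R^{\eta-T(m)}$.

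Also, (4) and (2) give $d_q(x,\theta_I)\lessapprox R^{D(q)}$ for every $x\in\bigcup_{\theta\in I}G_\theta$. By (2), there are $\lessapprox R^{T(m-h)}$ intervals $I$. Fubini's theorem and (7) now give
$$J_2\lessapprox R^{\eta-T(m)}\sum_I\int_{CW_{q,\theta_I}}|\hat\mu_I|^2\lessapprox R^{\eta-T(m)+T(m-h)+D(q)}.$$
Comparing with (6), we obtain
$$2D(p)\le D(p)+D(q)+\eta-T(m)+T(m-h).$$
Let $\eta\to0$. ∎

## 4. Chaining the two rules

The rest of the proof uses only the properties of $D$ and $T$ established above.

**Lemma 3.** *If $D$ grows in direction $1$ at $(u,0,0)$, then*
$$D(u,u,u)\ge D(u,0,0)+T(u)+2T(u/2).$$

*Proof.* By (S), $D$ grows in direction $1$ at $(u,v,w)$ for all $v$ and $w$. Rule (R1) at $(u,0,0)$, with step $u/2$, gives
$$D(u,u/2,0)-D(u,0,0)\ge T(u)-T(u/2). \tag{8}$$
The points $(u,u,u)$ and $(u,u/2,0)$ are joined by the segment
$$\ell(m)=(u,\;u-m,\;u-2m),\qquad0\le m\le u/2,$$
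which lies in the plane $2v=u+w$. Put $\Phi(m)=D(\ell(m))$. We will show that
$$-\Phi'(m)\ge3T'(m)\quad\text{for a.e. }m\in(0,u/2). \tag{9}$$
Since $\Phi$ and $T$ are Lipschitz, (9) integrates to $D(u,u,u)-D(u,u/2,0)\ge3T(u/2)$. Adding (8) then proves the lemma.

**Choice of $m$.** To use (R2), we will leave the plane by lowering the first coordinate. To control the effect of this, define for $0<h<u/4$
$$\Delta_h(m)=D(\ell(m))-D(\ell(m)-4he_1).$$
This function takes values in $[0,4h]$, and it is nonincreasing in $m$ by (S). Thus $\Delta_h(m)-\Delta_h(m+h)\ge0$, and
$$\int_0^{u/2-h}\frac{\Delta_h(m)-\Delta_h(m+h)}{h}\,dm\le\frac1h\int_0^h\Delta_h\le4h.$$
These bounds are summable over $h=2^{-k}$. So for almost every $m$,
$$\Delta_h(m)-\Delta_h(m+h)=o(h)\qquad\text{as }h=2^{-k}\to0. \tag{10}$$

Fix $m\in(0,u/2)$ at which (10) holds and both $\Phi$ and $T$ are differentiable. Put $\tau=T'(m)$. If $\tau=0$, then (9) holds because $\Phi$ is nonincreasing. So assume $\tau>0$.

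Write $\ell(m)=(u,v,w)$, so that $u>v>w>0$ and $2v=u+w$. Let $h=2^{-k}$ be small and put $\tilde u=u-4h$. All the points used below then have decreasing coordinates in $[0,1]$, as Lemma 2 requires.

**Growth in direction 2 persists off the plane.** Rule (R1) at $(u,v-h,w)$ gives
$$D(u,v,w)-D(u,v-h,w)\ge T(m+h)-T(m)=\tau h+o(h).$$
By the definition of $\Delta_h$ and by (S), respectively,
$$D(\tilde u,v,w)=D(u,v,w)-\Delta_h(m),\qquad D(\tilde u,v-h,w)\le D(u,v-h,w)-\Delta_h(m+h).$$
Subtracting and using (10), we get
$$D(\tilde u,v,w)-D(\tilde u,v-h,w)\ge\tau h+o(h)>0.$$
Let $v^*$ be the least number with $D(\tilde u,v^*,w)=D(\tilde u,v,w)$. Then $v-h<v^*\le v$, and $D$ grows in direction $2$ at $(\tilde u,v^*,w)$.

**One step along the segment.** Since $2v^*>2v-2h=\tilde u+w+2h$, rule (R2) applies at $(\tilde u,v^*,w)$ with step $2h$. Together with (S), it gives
$$\begin{aligned}D(u,v,w+2h)-D(u,v,w)&\ge D(\tilde u,v^*,w+2h)-D(\tilde u,v^*,w)\\&\ge T(v^*-w)-T(v^*-w-2h)=2\tau h+o(h).\end{aligned}$$
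The last equality holds because $v^*-w=m+O(h)$ and $T$ is differentiable at $m$. Next, rule (R1) at $(u,v,w+2h)$ gives
$$D(u,v+h,w+2h)-D(u,v,w+2h)\ge T(m)-T(m-h)=\tau h+o(h).$$
Since $(u,v+h,w+2h)=\ell(m-h)$, adding these two estimates yields
$$\Phi(m-h)-\Phi(m)\ge3\tau h+o(h).$$
This proves (9). ∎

**Proof of the Theorem.** By (3), $D(0,0,0)\le0<1-s\le D(1,0,0)$. Let $u$ be the least number with $D(u,0,0)=D(1,0,0)$. Then $0<u\le1$, and $D$ grows in direction $1$ at $(u,0,0)$. By Lemma 3 and (3),
$$(3-a)u\ \ge\ D(u,u,u)\ \ge\ (1-s)+tu+2\cdot\frac{tu}{2}\ \ge\ (1-s+2t)\,u.$$
Dividing by $u$ gives (1). Letting $a\uparrow\dim A$ and $t\uparrow\dim E_s$ completes the proof. ∎
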